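\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\def\F{\mathcal F}\def\A{\mathcal A}\def\M{\mathcal M}\def\B{\mathfrak B}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\E{\mathbb E}\def\R{\mathbb R}
\def\td{\mathrm d}\def\e{\varepsilon}\def\G{\Gamma}\def\1{\mathbf 1}
\def\hel{\mathfrak h}\def\pen{\mathsf a}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{\bf\Large On Kusuoka's theorem in continuous time, deterministic clocks\\ and dynamic spectral risk measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
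\maketitle
\vspace{-1.2cm}

\begin{quote}
{\small{\bf Abstract.} We prove a continuous-time version of Kusuoka's theorem. Consider a time-consistent convex risk measure with the Fatou property whose initial value depends only on the adapted law of a position. On every filtration that runs on a deterministic clock, the risk process is the minimal supersolution of a backward stochastic differential equation (BSDE) whose driver is a deterministic, penalised supremum of spectral drivers. Conversely, every such driver defines a risk measure of this kind. If the charge for sufficiently unlikely losses stays below a fixed fraction of their size, then the risk measure generates its own clock, and a single BSDE describes it on all filtrations. In this class, coherence, comonotonic additivity and stationarity single out the dynamic spectral risk measures of Madan, Pistorius and Stadje, supplemented by a charge proportional to volatility.

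\smallskip
{\em Keywords:} Spectral risk measure, Kusuoka representation, time-consistency, adapted law, $g$-expectation, Hellinger process.}
\end{quote}

\section{Introduction}

Among the coherent risk measures of \cite{ADEH}, the spectral ones \cite{Ac} owe their position to a theorem of Kusuoka \cite{Ku}. Every law-invariant coherent risk measure with the Fatou property is a supremum of spectral risk measures, and it is itself spectral precisely when it is additive on comonotone positions. For convex risk measures the supremum is penalised \cite{FR}.

This theorem has no direct dynamic counterpart, because law invariance and time-consistency together leave only the entropic family \cite{KS}; see \cite{BDMS} for the Brownian case. Time-consistent versions of spectral risk measures have therefore been obtained by construction: a static risk measure is iterated along a grid whose mesh is then sent to zero \cite{KM,St}. In this way Madan, Pistorius and Stadje \cite{MPS} were led to the \emph{dynamic spectral risk measures} (DSRs), which solve BSDEs on a Poisson filtration with drivers given by Choquet integrals. A construction does not tell us whether some principle forces this form, or which other risk measures have an equal claim to be called law-invariant in continuous time. We answer both questions.

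The principle is invariance with respect to the \emph{adapted law} \cite{HK,BBPSZ}, which records how a position is revealed over time as well as its distribution. Beiglb\"ock, Pesenti and Sylvestre \cite{BPS} recently proposed it as the dynamic form of law invariance. They proved that, with finitely many dates, it characterises the compositions of static law-invariant risk measures, and they deduced a nested Kusuoka representation. Their argument identifies the one-step maps. In continuous time there are no one-step maps, and information may arrive continuously, by surprise, at random announced dates, or along a random set of times of measure zero.

We show that in continuous time the axioms lead to the equation
\begin{equation}\label{bsde}
Y_t=X+\int_{(t,T]}g_s(\sigma_s,K_s)\,\td A_s-(M_T-M_t)
\end{equation}
for the risk process $Y$ of a loss $X$. Here $A$ is a deterministic clock, $\sigma$ and $K$ are the volatility and the jump kernel of the martingale $M$ relative to $A$, and
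\begin{equation}\label{driver}
g_s(\sigma,K)=\sup_n\Big\{\kappa^n_s\,\sigma+\int_0^\infty\G^n_{+,s}\big(K(x,\infty)\big)\td x
+\int_0^\infty\G^n_{-,s}\big(K(-\infty,-x)\big)\td x-\alpha^n_s\Big\}
\end{equation}
with deterministic coefficients and concave distortions $\G^n_{\pm,s}$. There are three results.

Theorem~\ref{thm:main} applies to every adapted-law-invariant, time-consistent convex risk measure with the Fatou property. On filtrations that run on a given clock, which include L\'evy filtrations and discrete ones, the risk process is the minimal supersolution of \eqref{bsde}--\eqref{driver}. Conversely, every driver of this form gives a risk measure satisfying the axioms.

Theorem~\ref{thm:clock} removes the restriction on the filtration. Call a risk measure non-degenerate if the charge for a sufficiently unlikely loss stays below a fixed fraction of its size. This holds if and only if there are one clock and one driver with bounded parameters such that, on \emph{every} filtration, the risk process is the unique bounded solution of \eqref{bsde}. The clock is produced by the axioms, and risk that is resolved off the clock carries no premium.

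Theorem~\ref{thm:dsr} is the second half of Kusuoka's theorem. For non-degenerate coherent risk measures, the supremum in \eqref{driver} reduces to one term exactly when the risk measure is additive on increasing functions of a process with independent increments. If it is also stationary, the clock is calendar time and the coefficients are constant. What remains is the DSR driver of \cite{MPS} together with the volatility charge of Chen and Epstein \cite{CE}.

Many theorems represent time-consistent risk measures by BSDEs on a fixed filtration. Some assume domination by a given $g$-expectation \cite{CHMP,Ro,Co,FLRZ}, and others use convex duality and the martingale representation property \cite{De,DPR,LS}. They yield a general driver, which may be random. We assume neither domination nor martingale representation, and the issue for us is the form of the driver. We do assume convexity, which \cite{BPS} does not need, and we consider bounded positions only.

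The proof starts from the known duality for time-consistent risk measures \cite{De,FP,BN}. The clock is then obtained from a multiplicative inequality which compares lower prices with harmonic means. It bounds the Hellinger processes of all dual measures on all filtered spaces at once, and this bound takes the place of a Lipschitz condition. The driver is identified on processes with independent increments, and is transferred to arbitrary martingales by an embedding and a monotonicity argument.

\bigskip
{\bf Contents.} Section~\ref{sec:pre} gives the axioms and Section~\ref{sec:drivers} describes the drivers. Section~\ref{sec:controls} treats the BSDE on an arbitrary filtration. Section~\ref{sec:inv} draws the consequences of invariance, and Section~\ref{sec:rep} contains the two representation theorems. Section~\ref{sec:dsr} characterises the DSRs.

\section{Preliminaries}\label{sec:pre}

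Fix $T>0$. A \emph{basis} $\B=(\Omega,\F,(\F_t)_{t\in[0,T]},\P)$ is a completed Borel probability space on a Polish space, with a filtration that satisfies the usual conditions and $\F_T=\F$. We do not require $\F_0$ to be trivial. We write $L^\infty=L^\infty(\F)$ and $L^\infty_t=L^\infty(\F_t)$, and use the stochastic calculus of \cite{JS}. Random variables are \emph{losses}, so our sign convention is opposite to that of \cite{MPS}.

\subsection{Invariant risk measures}

\begin{Def}\label{def:rm}
A \emph{dynamic risk measure} on a basis is a family of maps $\rho_t:L^\infty\to L_t^\infty$, $t\in[0,T]$, with the following properties:
\begin{itemize}
\item[\bf(i)] (\emph{cash additivity}) $\rho_t(0)=0$ and $\rho_t(X+\xi)=\rho_t(X)+\xi$ for $\xi\in L^\infty_t$;
\item[\bf(ii)] (\emph{monotonicity}) $\rho_t(X)\le\rho_t(X')$ if $X\le X'$;
\item[\bf(iii)] (\emph{convexity}) $\rho_t$ is convex;
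\item[\bf(iv)] (\emph{Fatou property}) $\rho_t(X)\le\liminf\rho_t(X_n)$ if $X_n\to X$ a.s.\ and boundedly;
\item[\bf(v)] (\emph{time-consistency}) $\rho_s(\rho_t(X))=\rho_s(X)$ for $s\le t$.
\end{itemize}
It is \emph{coherent} if every $\rho_t$ is positively homogeneous. Its \emph{initial value} is the number $\rho_*(X)=\E[\rho_0(X)]$.
\end{Def}

We use three standard facts. First, by (i) and (ii), $\rho_t$ is $1$-Lipschitz for the supremum norm and \emph{local}: $\rho_t(\1_GX)=\1_G\rho_t(X)$ for $G\in\F_t$. Second, the limit of an increasing sequence of dynamic risk measures is again one; (v) passes to the limit because (ii) and (iv) give continuity from below. Third, if $\rho_*\ge\E$, then
\begin{equation}\label{recon}
\rho_t(X)\text{ is the smallest }\xi\in L^\infty_t\text{ with }\rho_*(\1_G(X-\xi))\le0\text{ for all }G\in\F_t
\end{equation}
(compare \cite{BPS}). Indeed, $\rho_*(\1_G(X-\xi))=\rho_*(\1_G(\rho_t(X)-\xi))$. This is zero for $\xi=\rho_t(X)$, and at least $\E[(\rho_t(X)-\xi)^+]$ for $G=\{\rho_t(X)>\xi\}$.

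\begin{Def}\label{def:inv}
An \emph{extension} $\phi:\B'\to\B$ is a measure-preserving map $\phi:\Omega'\to\Omega$ with
\[
\E'[X\circ\phi\,|\,\F'_t]=\E[X|\F_t]\circ\phi\qquad\text{for all }X\in L^\infty,\ t\in[0,T].
\]
An \emph{invariant risk measure} $\rho$ assigns a dynamic risk measure to every basis, in such a way that $\rho_*(X\circ\phi)=\rho_*(X)$ for all extensions $\phi$. It is \emph{non-degenerate} if there is $p>0$ such that, on every basis,
\begin{equation}\label{nondeg}
\rho_*(\lambda\1_G)\le(1-p)\lambda\qquad\text{whenever }\lambda>0\text{ and }\P(G)\le p.
\end{equation}
\end{Def}

\begin{Rem}
{\bf(i)} An extension enlarges a model without changing any forecast about the original model, so it pulls martingales back to martingales. The projections of a countable independent product of bases are extensions. Since $X$ and $X\circ\phi$ have the same adapted law in the sense of \cite{HK}, the invariance condition holds whenever $\rho_*$ is a function of the adapted law.

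\noindent{\bf(ii)} The Fatou property follows from invariance and convexity in the static case \cite{JST} and with finitely many dates \cite{Fat}. In continuous time it does not. Let $\rho_t(X)=\E[X|\F_t]$ for $t>0$, and let $\rho_0(X)$ be the limit as $s\downarrow0$ of the $\F_0$-conditional essential supremum of $\E[X|\F_s]$. All axioms except (iv) hold. On a Brownian basis take non-null events $G_k$, determined by the increment over $(T/(k+1),T/k]$, with $\sum_k\P(G_k)\le1/2$. The indicator of every finite union of the $G_k$ has risk at most $1/2$, while that of the full union has risk $1$.
\end{Rem}

\subsection{Clocks and local characteristics}\label{sec:clocks}

A \emph{clock} is a deterministic, increasing, right-continuous function $A:[0,T]\to\R_+$ with $A_0=0$ and $\Delta A<1$. (Increasing is always meant in the weak sense.) We put
\[
J=\{t:\Delta A_t>0\},\qquad \ell_t=1/\Delta A_t\in(1,\infty],\qquad \beta=\mathcal E(-A),
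\]
where $\mathcal E$ is the stochastic exponential. Thus $\beta$ decreases from $1$ to $\beta_T>0$. The term ``a.e.'' refers to $\P\otimes\td A$. A basis \emph{runs on} $A$ if $\td\la M\ra\ll\td A$ for every bounded martingale $M$. L\'evy filtrations run on $A_t=t$, and discrete filtrations run on purely atomic clocks.

If $c$ is increasing and predictable, the Lebesgue decomposition on the predictable $\sigma$-field gives a predictable process $\dot c$ with $\td c=\dot c\,\td A$ off a predictable null set. Let $\M$ be the space of local martingales that start at zero and have bounded jumps. Let $M\in\M$ have jump compensator $\nu$. Off the null set associated with $\la M\ra$ we may write
\[
\td\la M^c\ra_t=(\sigma^M_t)^2\,\td A_t,\qquad \nu(\td t,\td x)=K^M_t(\td x)\,\td A_t,\qquad\sigma^M\ge0.
\]
For $t\in J$ we have $\sigma^M_t=0$, and we add to $K^M_t$ an atom at zero so that it equals $\ell_t$ times the conditional law of $\Delta M_t$ given $\F_{t-}$. We call $(\sigma^M,K^M)$ the \emph{local characteristics} of $M$. They are a.e.\ unique, they ignore the part of $M$ that is singular with respect to $A$, and they commute with extensions.

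We call $M\in\M$ \emph{additive} if $\la M^c\ra$ and $\nu$ are deterministic. These then determine the law of $M$, and the increments of $M$ after $s$ are independent of $\F_s$ \cite[Theorem II.4.15]{JS}. Hence $\omega\mapsto M(\omega)$ is an extension of the \emph{canonical basis} of $M$, which is the Skorokhod space with the law of $M$ and the usual augmentation of the coordinate filtration. If $M=0$ on $[0,s]$, the canonical $\sigma$-field at time $s$ is trivial.

\section{Spectral drivers and their suprema}\label{sec:drivers}

For $y\ge-1$ let
\[
\eta(y)=\tfrac12\big(\sqrt{1+y}-1\big)^2=1+\tfrac y2-\sqrt{1+y}.
\]
This function is convex. Writing $y=2w+w^2$ with $w=\sqrt{1+y}-1$ shows that
\begin{equation}\label{young}
|xy|\le\e^{-1}x^2+2(\e+|x|)\,\eta(y),\qquad x\in\R,\ \e>0.
\end{equation}
For a function $\G$ whose chords have slopes at least $-1$, put
\[
I(\G)=\sup\sum_{i=1}^d(y_i-y_{i-1})\,\eta\Big(\frac{\G(y_i)-\G(y_{i-1})}{y_i-y_{i-1}}\Big),
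\]
the supremum being over $0=y_0<\dots<y_d$ in the domain of $\G$. If $\G$ is absolutely continuous, then $I(\G)\le\int\eta(\G')$ by Jensen's inequality.

\begin{Def}\label{def:spectral}
Let $\ell\in(0,\infty]$. Consider triples $\theta=(\kappa,\G_+,\G_-)$, where $\kappa\ge0$ and $\G_\pm$ are non-negative concave functions on $[0,\ell]\cap\R$ with $\G_\pm(0)=0$ and $\G_-(y)\le y$. If $\ell<\infty$ we require $\kappa=0$ and $\G_-(y)=\G_+(\ell-y)$. The \emph{size} of $\theta$ is
\[
|\theta|=\kappa^2/8+I(\G_+)+I(-\G_-)\quad\text{if }\ell=\infty,\qquad|\theta|=I(\G_+)\quad\text{if }\ell<\infty.
\]
Let $\Theta_\ell$ be the set of triples with $|\theta|<\ell$. The \emph{spectral driver} with parameter $\theta$ is
\begin{equation}\label{gtheta}
g_\theta(\sigma,K)=\kappa\sigma+\int_0^\infty\G_+\big(K(x,\infty)\big)\td x+\int_0^\infty\G_-\big(K(-\infty,-x)\big)\td x.
\end{equation}
Here $\sigma\ge0$ and $K$ is a measure on $\R$ with bounded support and finite second moment, of total mass $\ell$ if $\ell<\infty$.
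\end{Def}

We allow $\G_+$ to jump at zero. This corresponds to the essential supremum in Kusuoka's theorem.

\begin{Def}\label{def:kus}
A \emph{Kusuoka driver} for the clock $A$ is a function
\[
g_t=\sup_{n\ge0}\big(g_{\theta^n_t}-\alpha^n_t\big),
\]
where $\theta^n_t\in\Theta_{\ell_t}$ and $\alpha^n_t\in\R_+$ are deterministic and Borel in $t$ (pointwise in $y$ for the distortions), with $\theta^0=0$ and $\alpha^0=0$. It is \emph{bounded} if $|\theta^n_t|\le1$ for all $n$ and $t$.

Let $Y$ be a bounded c\`adl\`ag supermartingale with Doob--Meyer decomposition $Y=Y_0+M-V$, so that $M\in\M$. We call $Y$ a \emph{supersolution} for $(g,X)$ if
\[
Y_T\ge X\qquad\text{and}\qquad\td V\ge g(\sigma^M,K^M)\,\td A,
\]
and a \emph{solution} if both hold with equality. The smallest supersolution, if it exists, is denoted by $\rho^g(X)$.
\end{Def}

For minimal supersolutions on a Brownian filtration see \cite{DHK}.

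\begin{Rem}\label{rem:drivers}
{\bf(i)} For $\ell=\infty$ the functions $\G_\pm$ are increasing, and the two integrals in \eqref{gtheta} are the Choquet integrals of \cite{MPS}. For $\ell<\infty$, the function $\Psi(p)=p+\G_+(\ell p)/\ell$ is a concave probability distortion. If $K/\ell$ is the law of $\xi$, then $g_\theta(0,K)/\ell$ is the Choquet expectation of $\xi$ under $\Psi$ minus $\E[\xi]$. In that case $g_\theta$ is unchanged when a constant is added to $\xi$, and it is $2\ell$-Lipschitz in $\xi$ for the supremum norm.

\noindent{\bf(ii)} (\emph{Change of clock.}) If $\td A'=f\,\td A$ with $f>0$, the local characteristics for $A'$ are $(\sigma/\sqrt f,K/f)$. The measure $g\,\td A$ is unchanged if we pass to
\[
\theta'=\big(\kappa/\sqrt f,\ \G_+(f\,\cdot)/f,\ \G_-(f\,\cdot)/f\big),\qquad\alpha'=\alpha/f,
\]
and then $|\theta'|=|\theta|/f$. We shall use the clocks
\begin{equation}\label{Ak}
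\td A^k=f^k\,\td A,\qquad f^k_t=(1/k+\Delta A_t)^{-1}\uparrow\ell_t\quad(k\to\infty).
\end{equation}

\noindent{\bf(iii)} (\emph{Comonotonic additivity.}) If $z\ge0$ and $F$ is continuous and increasing with $F(0)=0$, a change of variables gives
\[
g_\theta(z\sigma,K\circ F^{-1})=\kappa z\sigma+\int_0^\infty\G_+\big(K(x,\infty)\big)\td F(x)+\int_{-\infty}^0\G_-\big(K(-\infty,x)\big)\td F(x).
\]
This expression is additive in $(z,F)$.
\end{Rem}

For $z\in\R$ and a step function $u$ on $(0,\ell)$ with bounded support, we write $g(z,u)$ for $g(|z|,\mathrm{Leb}\circ u^{-1})$. The \emph{grid} is the set of rationals if $\ell=\infty$, and the set of rational multiples of $\ell$ otherwise. A \emph{test} is a pair $(z,u)$ such that $z$ and the values of $u$ are rational and the break points of $u$ lie in the grid. There are countably many tests. Finally, $\mathsf r_k(x)$ denotes $x$ rounded towards zero to a multiple of $2^{-k}$.

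\begin{Lemma}\label{lem:tests}
Fix $\ell$ and let $g=\sup_n(g_{\theta^n}-\alpha^n)$ with $\sup_n|\theta^n|<\infty$.
\begin{itemize}
\item[\bf(i)] The $\G^n_\pm$ are uniformly bounded on bounded sets and equi-Lipschitz on compact subsets of $(0,\ell)$. The value $g(z,u)$ is continuous in $z$ and in the break points of $u$, as long as the steps keep their values and have positive length.
\item[\bf(ii)] $g(\sigma,K\circ\mathsf r_k^{-1})\to g(\sigma,K)$ as $k\to\infty$.
\end{itemize}
In particular, $g$ is determined by its values on tests.
\end{Lemma}

\begin{proof}
By \eqref{young} with $x=\e=1$, we have $\G_+(y)\le y+4|\theta|$. Also $\G_-(y)\le y$. Concavity now gives the Lipschitz bound. As the break points move, the length of $\{\pm u>x\}$ is identically $0$, or identically $\ell$, or varies continuously in $(0,\ell)$. This proves (i). If $\ell=\infty$, each $g_{\theta^n}(\sigma,K\circ\mathsf r_k^{-1})$ increases to $g_{\theta^n}(\sigma,K)$, and the two suprema commute. If $\ell<\infty$, use Remark~\ref{rem:drivers}(i).
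\end{proof}

\section{Controls and risk premia}\label{sec:controls}

In this section the basis is arbitrary and no invariance is assumed.

\subsection{Control sets}

A \emph{control} is a pair $(N,c)$. Here $N$ is a local martingale with $N_0=0$ and $\Delta N>-1$ for which $Z=\mathcal E(N)$ is a martingale, and $c$ is a bounded, increasing, c\`adl\`ag predictable process with $c_0=0$. We write $\Q^N=Z_T\P$, and $\E^N$ for the corresponding expectation. A \emph{rectangle} is a set $G\times(s,t]$ with $G\in\F_s$. A \emph{control set} $\A$ is a set of controls that contains $(0,0)$ and is stable under the pasting
\[
(N,c),\ (N',c')\ \longmapsto\ \1_H\cdot(N,c)+\1_{H^c}\cdot(N',c')
\]
for every rectangle $H$. It \emph{generates}
\begin{equation}\label{value}
R_t(X)=\esssup_{(N,c)\in\A}\E^N[X-c_T+c_t\,|\,\F_t].
\end{equation}
The next lemma is classical \cite{FK,De}.

\begin{Lemma}\label{lem:value}
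$R$ is a dynamic risk measure with $R_*(X)=\sup_\A\E^N[X-c_T]$. The process $R(X)$ has a c\`adl\`ag version, which is the smallest bounded c\`adl\`ag supermartingale $Y=Y_0+M-V$ such that $Y_T\ge X$ and, for all $(N,c)\in\A$,
\begin{equation}\label{drift}
\td V\ge\td\la N,M\ra-\td c.
\end{equation}
\end{Lemma}

\begin{proof}
Properties (i)--(iv) are immediate. By pasting, the family in \eqref{value} is directed upwards, which gives the formula for $R_*$. Monotone convergence and pasting at time $t$ give
\[
R_s(X)=\esssup_\A\E^N[R_t(X)-c_t+c_s|\F_s]=R_s(R_t(X)).
\]
So $R(X)-c$ is a $\Q^N$-supermartingale for every control. Any bounded adapted $Y$ with this property and $Y_T\ge X$ dominates $R(X)$. The right-limit process of $R(X)$ has the property and is at most $R(X)$, so it is a version of $R(X)$. Finally, for $M\in\M$ the bracket $\la N,M\ra$ exists and $M-\la N,M\ra$ is a local $\Q^N$-martingale \cite[III.3.11, III.3.14]{JS}. Hence $Y-c$ is a $\Q^N$-supermartingale if and only if \eqref{drift} holds.
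\end{proof}

Let $\hel^N$ be the sum of $\la N^c\ra/8$ and the compensator of $\sum\eta(\Delta N)$. This is the Hellinger process of $\P$ and $\Q^N$ \cite[Chapter IV]{JS}. We call a random variable \emph{strongly positive} if it is bounded and bounded below by a positive constant. For $s<t$,
\begin{equation}\label{harm}
\E\big[\sqrt{Z_t/Z_s}\,\big|\F_s\big]^2=\essinf\big\{\E^N[X|\F_s]\,\E[1/X|\F_s]:X\in L^\infty_t\text{ strongly positive}\big\}.
\end{equation}
Here ``$\le$'' is the Cauchy--Schwarz inequality. For ``$\ge$'', truncate $(Z_t/Z_s)^{-1/2}$ to $[1/n,n]$ and use dominated convergence.

\begin{Lemma}\label{lem:hel}
For a strictly positive martingale $Z=\mathcal E(N)$ and a clock $A$, the following are equivalent:
\begin{itemize}
\item[\bf(a)] $\td\hel^N\le\td A$;
\item[\bf(b)] $\sqrt Z/\beta$ is a submartingale;
\item[\bf(c)] $\E\big[Z_T\1_GX\big]\ge(\beta_t/\beta_s)^2\,\E\big[Z_T\1_G/\E[1/X|\F_s]\big]$ for all $s<t$, $G\in\F_s$ and strongly positive $X\in L^\infty_t$.
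\end{itemize}
They imply that, for all $s$ and $G\in\F$,
\begin{equation}\label{overlap}
\beta_T\le\P(G|\F_s)^{1/2}+\Q^N(G^c|\F_s)^{1/2},
\end{equation}
and that the same inequality holds without conditioning.
\end{Lemma}

\begin{proof}
By It\^o's formula, $\sqrt Z+\sqrt{Z_-}\cdot\hel^N$ is a local martingale. Since $\td(1/\beta)=\td A/\beta$, the drift of $\sqrt Z/\beta$ is $(\sqrt{Z_-}/\beta)(\td A-\td\hel^N)$. As $\sqrt Z$ is of class (D), (a) and (b) are equivalent. By \eqref{harm}, so are (b) and (c). For \eqref{overlap}, split $\E[\sqrt{Z_T/Z_s}|\F_s]\ge\beta_T$ over $G$ and $G^c$ and apply the Cauchy--Schwarz inequality to each part. The unconditional version follows in the same way from $\E[\sqrt{Z_T}]\ge\beta_T$.
\end{proof}

\subsection{The premium rate}

Suppose that $\A$ \emph{has clock} $A$, by which we mean that $\td\hel^N\le\td A$ for all its controls. Let $M\in\M$ satisfy $|\Delta M|\le b$ with $b$ bounded and predictable. By \eqref{young} and the Kunita--Watanabe inequality,
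\[
|\td\la N,M\ra|\le\e^{-1}\td\la M\ra+2(\e+b)\,\td A\qquad\text{for all }\e>0.
\]
Letting $\e\to\infty$ on $A$-null sets shows that $\td\la N,M\ra\ll\td A$. Optimising over $\e$ then gives
\begin{equation}\label{lip}
\Big|\frac{\td\la N,M\ra}{\td A}\Big|\le3\Big((\sigma^M)^2+\int x^2K^M(\td x)\Big)^{1/2}+2b.
\end{equation}
The \emph{premium rate} of $M$ is the predictable process
\[
\pi(M)=\esssup_{(N,c)\in\A}\Big(\frac{\td\la N,M\ra}{\td A}-\dot c\Big),
\]
where the essential supremum refers to $\P\otimes\td A$. It is non-negative and a.s.\ $\td A$-integrable. It is local, in the sense that $\pi(\1_H\cdot M)=\1_H\pi(M)$ for predictable $H$. Moreover, $|\pi(M)-\pi(M')|$ is at most the right-hand side of \eqref{lip} for $M-M'$. Comparing absolutely continuous parts shows that, for increasing predictable $V$,
\begin{equation}\label{super}
\text{\eqref{drift} holds for all }(N,c)\in\A\quad\Longleftrightarrow\quad\td V\ge\pi(M)\,\td A.
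\end{equation}

The densities of the measures $\Q^N$ need not be uniformly integrable, and $R$ need not be strictly monotone. In the next proof, \eqref{overlap} replaces both properties.

\begin{Prop}\label{prop:ver}
If $\A$ has clock $A$, then $R(X)$ is the unique bounded process of the form $Y=Y_0+M-\int\pi(M)\,\td A$ with $Y_0\in L_0^\infty$, $M\in\M$ and $Y_T=X$.
\end{Prop}

\begin{proof}
\emph{Existence.} Write $R(X)=R_0(X)+M-V$. By \eqref{super}, the process $U=V-\int\pi(M)\td A$ is increasing, and we must show that it vanishes. Every control satisfies $\td V+\td c-\td\la N,M\ra\ge\td U$, so
\[
R_s(X)-\E^N[X-c_T+c_s|\F_s]\ge\E^N[U_T-U_s|\F_s].
\]
Along a maximising sequence of controls the right-hand side tends to zero. Apply \eqref{overlap} with $G=\{U_T-U_s\le\delta\}$ and let $\delta\downarrow0$. This gives $\P(U_s=U_T|\F_s)\ge\beta_T^2$ for every $s$.

The process $B_t=\1_{\{U_t=U_T\}}$ is increasing and c\`adl\`ag. Its optional projection is therefore c\`adl\`ag, and the left limit of that projection is the predictable projection of $B_-$ \cite[VI.47]{DM}. The latter is thus at least $\beta_T^2$. Since $U$ is predictable,
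\[
\beta_T^2\,\E[U_T]\le\E\int_0^TB_{t-}\,\td U_t=0 .
\]

\emph{Uniqueness.} Let $Y$ be as in the statement. By \eqref{super} and Lemma~\ref{lem:value}, $D=Y-R(X)\ge0$. To a control we now associate the increasing predictable process $U=\int\pi(M)\td A-\la N,M\ra+c$. We claim that $U_T\to0$ in probability along some sequence of controls.

Take controls $(N_j,c_j)$, $j\ge0$, starting with $(0,0)$, along which the essential supremum $\pi(M)$ is attained, and let $U^j$ be their processes. Given $n$, choose a predictable partition $H_0,\dots,H_n$ such that $H_0$ carries the singular parts of $\td U^1,\dots,\td U^n$, and $\dot U^j=\min_{i\le n}\dot U^i$ a.e.\ on $H_j$. Since $\td U^0=\pi(M)\td A$, dominated convergence gives
\[
\sum_{j\le n}(\1_{H_j}\cdot U^j)_T=\int_0^T\min_{j\le n}\dot U^j\,\td A\longrightarrow0\quad\text{a.s.}
\]
Put $\bar U=\sum_{j\le n}U^j$. The partition can be approximated, in the finite measure $H\mapsto\E[(\1_H\cdot\bar U)_T/(1+\bar U_T)]$, by partitions into finite unions of rectangles. Pasting along these proves the claim.

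Let $m$ be the smallest constant with $D\le m$. Fix $\e>0$ and a control. Under $\Q^N$, the process $Y-c+U$ is a local martingale and $R(X)-c$ is a supermartingale, so $D+U$ is a local submartingale. The predictable set $H=\{U\le\e\}$ is a random interval starting at $0$. Hence $\tilde D=D_0+\1_H\cdot D$ is $D$ stopped at, or just before, the end of $H$. It takes values in $[0,m]$, and it equals $D$ on $\{U_T\le\e\}$. The process $\tilde D+\1_H\cdot U$ is a bounded $\Q^N$-submartingale and $D_T=0$. Therefore
\[
\tilde D_s\le\e+m\,\Q^N(U_T>\e|\F_s).
\]
Use \eqref{overlap} with $G=\{U_T>\e\}$ and pass to the limit along the sequence from the claim. We obtain $D_s\le\e+m(1-\beta_T^2)$ for all $s$ and $\e$. So $m=0$.
\end{proof}

\subsection{Bounded Kusuoka drivers}

A \emph{region} $S$ is either $(0,T]\setminus J$ or a single point of $J$. On $S$ the function $\ell_t$ has a constant value $\ell$, and we put $\td A^S=\1_S\td A$. We call $M\in\M$ \emph{elementary} on $S$ if
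\[
M=M^c+\sum_{i=1}^dx_i\Big(C^i-\int\lambda^i\td A^S\Big),\qquad\td\la M^c\ra=\sigma^2\td A^S.
\]
Here $x_1>\dots>x_d$ are rational, and the $C^i$ are counting processes without common jumps and with compensators $\int\lambda^i\td A^S$. We put $\Lambda^i=\lambda^1+\dots+\lambda^i$, and require $\Lambda^d=\ell$ if $\ell<\infty$. On $S$ we then have
\begin{equation}\label{ustep}
g(\sigma^M,K^M)=g(\sigma,u),\qquad u=\sum_ix_i\1_{(\Lambda^{i-1},\Lambda^i]}.
\end{equation}

\begin{Lemma}\label{lem:round}
Let $\A$ have clock $A$ and let $g$ be a bounded Kusuoka driver. If $\pi(M)=g(\sigma^M,K^M)$ a.e.\ for all elementary $M$, then this holds for all $M\in\M$.
\end{Lemma}

\begin{proof}
By locality we may assume that $\td\la M\ra\ll\td A^S$ for one region $S$. Let $M^k$ be $M^c$ plus the compensated sum of the jumps $\mathsf r_k(\Delta M)$. It is elementary. For $M-M^k$ the right-hand side of \eqref{lip} is at most $3(\int(x-\mathsf r_k(x))^2K^M(\td x))^{1/2}+2^{2-k}$, which tends to zero. Now apply Lemma~\ref{lem:tests}(ii).
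\end{proof}

\begin{Prop}\label{prop:bounded}
Let $g$ be a bounded Kusuoka driver. On every basis there is a control set with clock $A$ and premium rate $g(\sigma^M,K^M)$. For every $X\in L^\infty$ there is exactly one solution for $(g,X)$, and it is the smallest supersolution. The resulting $\rho^g$ is a non-degenerate invariant risk measure.
\end{Prop}

\begin{proof}
Let $\A$ consist of the controls with $N\in\M$, $\td\hel^N\le\td A$ and
\[
\td\la N,M\ra-\td c\le g(\sigma^M,K^M)\,\td A\qquad\text{for all elementary }M.
\]
The first two conditions give $\td\la N\ra\le\text{const}\cdot\td A$, so $\mathcal E(N)$ is automatically a square-integrable martingale. Clearly $\A$ is a control set, and $\pi(M)\le g(\sigma^M,K^M)$ for elementary $M$.

For the reverse inequality, let $M$ be elementary on $S$ and fix $(\theta,\alpha)=(\theta^n,\alpha^n)$. Put $h_i=0$ where $\lambda^i=0$, and otherwise define $h_i$ by
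\[
h_i\lambda^i=\begin{cases}\G_+(\Lambda^i)-\G_+(\Lambda^{i-1}),&x_i>0,\\
\G_-(\Lambda^d-\Lambda^i)-\G_-(\Lambda^d-\Lambda^{i-1}),&x_i\le0.\end{cases}
\]
If $\ell<\infty$, the two expressions agree and $\sum h_i\lambda^i=0$. In both cases the $h_i$ are slopes of chords, so $h_i\ge-1$ and $\kappa^2/8+\sum\lambda^i\eta(h_i)\le|\theta|\le1$. Summation by parts gives $\kappa\sigma+\sum h_ix_i\lambda^i=g_\theta(\sigma,u)$. A concave function lies above its polygonal interpolation, so
\begin{equation}\label{dom}
-\G_-\Big(\sum_iw_i\Big)\le\sum_ih_iw_i\le\G_+\Big(\sum_iw_i\Big)\qquad\text{whenever }0\le w_i\le\lambda^i.
\end{equation}
For $\e\in(0,1)$ let $H=\{\alpha+\max_i|h_i|\le1/\e\}\cap(\Omega\times S)$, and define
\[
N=(1-\e)\Big(\1_{H\cap\{\sigma>0\}}\frac\kappa\sigma\cdot M^c+\sum_i\1_Hh_i\cdot\Big(C^i-\int\lambda^i\td A^S\Big)\Big),\qquad c=(1-\e)\int\1_H\,\alpha\,\td A.
\]
Then $N\in\M$, $\Delta N>-1$, $\td\hel^N\le\td A$, and
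\begin{equation}\label{attain}
\td\la N,M\ra-\td c=(1-\e)\1_H\big(g_\theta(\sigma,u)-\alpha\big)\td A.
\end{equation}

Let $M'$ be another elementary martingale on $S$, with data $\sigma',x'_j,C'^j,u'$, and let $\lambda^{ij}$ be the intensity of common jumps of $C^i$ and $C'^j$. Then
\[
\frac{\td\la N,M'\ra}{\td A}\le(1-\e)\1_H\Big(\kappa\sigma'+\sum_{i,j}h_ix'_j\lambda^{ij}\Big)\le(1-\e)\1_H\,g_\theta(\sigma',u').
\]
For the second inequality, write $x'_j=\int_0^\infty(\1_{\{x'_j>x\}}-\1_{\{x'_j<-x\}})\td x$ and apply \eqref{dom} with $w_i=\sum_{j:\pm x'_j>x}\lambda^{ij}$. The sum of these $w_i$ is at most the length of $\{\pm u'>x\}$, with equality if $\ell<\infty$. Elementary martingales on other regions are orthogonal to $N$. Since $g\ge0$, it follows that $(N,c)\in\A$. Letting $\e\downarrow0$ in \eqref{attain} and taking the supremum over $n$ gives $\pi(M)=g(\sigma^M,K^M)$. By Lemma~\ref{lem:round} this holds on all of $\M$.

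The statements on solutions and supersolutions now follow from Proposition~\ref{prop:ver}, Lemma~\ref{lem:value} and \eqref{super}. An extension pulls solutions back to solutions, so uniqueness gives invariance. Finally, $\rho^g_*(\lambda\1_G)\le\lambda\sup_\A\Q^N(G)$, so the unconditional form of \eqref{overlap} gives \eqref{nondeg} with $p=\beta_T^2/4$.
\end{proof}

\section{Consequences of invariance}\label{sec:inv}

Throughout this section $\rho$ is an invariant risk measure.

\subsection{Conditional invariance and duality}

Given an extension $\phi:\B'\to\B$ and an integrable $X'$ on $\B'$, define $\overline{X'}$ on $\B$ by $\overline{X'}\circ\phi=\E'[X'|\phi]$.

\begin{Lemma}\label{lem:cond}
For every extension $\phi$, all bounded $X$ and $X'$, and all $t$,
\[
\rho_*(\overline{X'})\le\rho_*(X'),\qquad\E[X|\F_t]\le\rho_t(X),\qquad\rho_t(X\circ\phi)=\rho_t(X)\circ\phi.
\]
\end{Lemma}

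\begin{proof}
Let $\P'_\omega$ be the conditional law of $\P'$ given $\phi=\omega$. Let $\B''$ be the space $(\Omega')^{\mathbb N}$ with the measure $\int(\P'_\omega)^{\otimes\mathbb N}\,\P(\td\omega)$ and the usual augmentation of the product filtration. Denote its coordinates by $p_i$. The map $\psi=\phi\circ p_i$ is a.s.\ the same for all $i$.

Each $p_i$ is an extension. To see this, note first that $\overline\xi$ is $\F_t$-measurable if $\xi$ is bounded and $\F'_t$-measurable, because $\E'[\xi\,X\circ\phi]=\E'[\xi\,\E[X|\F_t]\circ\phi]$ for all $X$. For such variables $\xi_1,\dots,\xi_n$ we have
\[
\E''\Big[X'\circ p_1\prod_{i\le n}\xi_i\circ p_i\Big]=\E'\Big[X'\,\xi_1\prod_{2\le i\le n}\overline{\xi_i}\circ\phi\Big],
\]
and on the right $X'$ may be replaced by $\E'[X'|\F'_t]$. This is the required identity for the product filtration, and it passes to right limits in $t$.

The averages of the $X'\circ p_i$ converge a.s.\ to $\overline{X'}\circ\psi$. Invariance, convexity and the Fatou property give the first inequality. Taking for $\B$ a one-point basis yields $\rho_*\ge\E$. Hence $\E[\1_G(X-\rho_t(X))]\le0$ for $G\in\F_t$, which is the second inequality.

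Finite permutations of the coordinates are invertible extensions of $\B''$. By \eqref{recon} they leave $\rho_t(X\circ\psi)$ unchanged. By the Hewitt--Savage law, $\rho_t(X\circ\psi)=\xi\circ\psi$ for some $\xi$ on $\B$, and $\xi\in L^\infty_t$ because $\psi$ is an extension. By invariance, $\rho_*(\1_G(X-\xi))=0$ for all $G\in\F_t$, so $\rho_t(X)\le\xi$. On the other hand,
\[
0=\rho_*\big(X-\rho_t(X)\big)=\rho_*\big((\xi-\rho_t(X))\circ\psi\big)\ge\E[\xi-\rho_t(X)].
\]
So $\rho_t(X)=\xi$. The same argument for the extension $p_1$ gives $\rho_t(X\circ\phi)=\xi\circ\phi$.
\end{proof}

In particular $\rho(X)$ is a supermartingale. Let $Y^X$ be its right-limit process, with $Y^X_T=X$. Let $\A^\rho$ be the set of controls for which every $Y^X$ satisfies \eqref{drift}. For a clock $A$, let $\A^\rho_A$ be the subset on which $\td\hel^N\le\td A$. Both are control sets. For a probability density $D$ put
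\[
\pen(D)=\sup_X\big(\E[DX]-\rho_*(X)\big).
\]
Let $\mathcal D_A$ be the set of $D>0$ such that $\E[D|\F_0]=1$ and $Z_t=\E[D|\F_t]$ satisfies the conditions of Lemma~\ref{lem:hel}.

The first part of the next lemma is a form of the supermartingale duality of \cite{FP,BN}. The second part plays the role of the truncation in \cite{DPR}.

\begin{Lemma}\label{lem:dual}
The set $\A^\rho$ generates $\rho$. For every clock $A$, the sets $\A^\rho_A$ generate an invariant risk measure.
\end{Lemma}

\begin{proof}
If $(N,c)\in\A^\rho$, then $\E^N[X-c_T]\le\E[Y^X_0]\le\rho_*(X)$ for all $X$. Thus
\begin{equation}\label{pen1}
\pen(Z_T)\le\E^N[c_T].
\end{equation}

Conversely, let $D>0$ and $\pen(D)<\infty$. As $\rho_*=\E$ on $L^\infty_0$, we have $\E[D|\F_0]=1$. Write $\E[D|\F_t]=\mathcal E(N)_t$ and put
\[
a_t=\esssup_X\big(\E^N[X|\F_t]-\rho_t(X)\big)\ge0.
\]
The family is directed upwards by locality, so $\E[a_0]=\pen(D)$. For $s<t$, the position $\rho_t(X)+X'-\rho_t(X')$ has risk $\rho_s(X)$ at time $s$. Hence
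\[
a_s+\rho_s(X)\ge\E^N\big[\rho_t(X)+\E^N[X'|\F_t]-\rho_t(X')\,\big|\,\F_s\big].
\]
Maximising over $X'$ shows that $a+\rho(X)$ is a $\Q^N$-supermartingale for every $X$, including $X=0$. Let $c$ be the increasing process in the $\Q^N$-Doob--Meyer decomposition of the right-limit process of $a$. Then $\E^N[c_T]\le\pen(D)$, and every $Y^X$ satisfies \eqref{drift} for $(N,c)$. Being predictable, $c$ is bounded up to stopping times $\tau_k$ with $\P(\tau_k<T)\to0$. The stopped pairs $(N_k,c_k)$ belong to $\A^\rho$, and to $\A^\rho_A$ if $D\in\mathcal D_A$. Moreover,
\begin{equation}\label{pen2}
\liminf_k\E^{N_k}[X-(c_k)_T]\ge\E[DX]-\pen(D).
\end{equation}

By the Fatou property, $\rho_*(X)=\sup_D(\E[DX]-\pen(D))$ \cite[Theorem 4.33]{FS}. We may restrict to $D>0$, since $\pen$ is convex and $\pen(1)=0$. By \eqref{pen1} and \eqref{pen2}, the risk measure generated by $\A^\rho$ has initial value $\rho_*$. By \eqref{recon} it equals $\rho$. In the same way, the one generated by $\A^\rho_A$ has initial value
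\begin{equation}\label{trunc}
\sup_{D\in\mathcal D_A}\big(\E[DX]-\pen(D)\big).
\end{equation}

Let $\phi:\B'\to\B$ be an extension. If $D\in\mathcal D_A$ on $\B$, then $D\circ\phi\in\mathcal D_A$ on $\B'$ by Lemma~\ref{lem:hel}(b), and $\pen(D\circ\phi)\le\pen(D)$ by the first inequality of Lemma~\ref{lem:cond}. If $D'\in\mathcal D_A$ on $\B'$, then $\overline{D'}\in\mathcal D_A$ on $\B$ by Lemma~\ref{lem:hel}(c), and $\pen(\overline{D'})\le\pen(D')$ by invariance. So \eqref{trunc} is the same for $X$ and $X\circ\phi$.
\end{proof}

\subsection{Identification of the premium rate}

\begin{Prop}\label{prop:core}
Let $A$ be a clock. Suppose that on every basis $\rho$ is generated by a control set with clock $A$. Then there is a bounded Kusuoka driver $g$ such that $\pi(M)=g(\sigma^M,K^M)$ a.e.\ for every $M\in\M$ on every basis.
\end{Prop}

\begin{proof}
\emph{Step 1: $\pi$ commutes with extensions.} After stopping, we may assume that $Y=M-\int\pi(M)\td A$ is bounded. Then $Y=\rho(Y_T)$ by Proposition~\ref{prop:ver}, and $Y\circ\phi=\rho(Y_T\circ\phi)$ by Lemma~\ref{lem:cond}. Proposition~\ref{prop:ver} and uniqueness of the Doob--Meyer decomposition give $\pi(M\circ\phi)=\pi(M)\circ\phi$.

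\medskip
\emph{Step 2: if $M$ is additive, then $\pi(M)$ is deterministic and depends only on the law of $M$.} The process $V=\int\pi(M)\td A$ is bounded by \eqref{lip}. Apply Step 1 to the canonical basis of $\1_{(s,t]}\cdot M$. It shows that $V_t-V_s$ is a function of the increments of $M$ after $s$, and hence independent of $\F_s$. So $V_t-\E[V_t]$ is a predictable martingale of finite variation, and it vanishes. The dependence on the law alone also follows from Step 1.

\medskip
\emph{Step 3: kernels.} Fix a region $S$. In the rest of the proof, identities between rates are meant a.e.\ on $S$. A \emph{noise} is a pair $(W,\mu)$ of the following kind. The process $W$ is a continuous local martingale starting at zero, with $\la W\ra=A^S$ if $\ell=\infty$ and $W=0$ otherwise. The integer-valued random measure $\mu$ on $(0,T]\times(0,\ell)$ has compensator $\mathsf m=\td A^S\,\td y$. Put
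\[
M(z,u)=z\cdot W+u*(\mu-\mathsf m)
\]
for predictable $z$ and bounded predictable $u$ with $\int_0^T(z^2+\mathrm{Leb}\{u\ne0\})\td A^S<\infty$.

Call two tests \emph{similar} if they have the same $|z|$ and take each non-zero value on sets of equal length. For a test, $M(z,u)$ is additive, and its law depends only on the similarity class. By Step 2,
\[
\pi(M(z,u))_t=\gamma_t(z,u)
\]
for a deterministic Borel function $\gamma$. It is constant on similarity classes and does not depend on the basis or the noise.

Given a control $(N,c)$, let $q=\td\la N,W\ra/\td A$. Let $h\ge-1$ be the conditional expectation of $\Delta N$, under the measure $\P(\td\omega)\mu(\omega;\td t,\td y)$, given the predictable $\sigma$-field and $y$. Jensen's inequality and the Kunita--Watanabe inequality give
\begin{equation}\label{kernel1}
q^2/8+\int_0^\ell\eta(h)\,\td y\le\td\hel^N/\td A\le1 .
\end{equation}
If $S=\{t\}$, then $\mu$ has exactly one point and $\E[\Delta N_t|\F_{t-}]=0$, so $\int_0^\ell h\,\td y=0$. Compensating $[N,M(z,u)]$ gives, in both cases,
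\begin{equation}\label{kernel2}
\td\la N,M(z,u)\ra/\td A=qz+\int_0^\ell hu\,\td y.
\end{equation}

\emph{Step 4: construction of $g$.} Associate with the control the triple
\[
\theta=(|q|,\G_+,\G_-),\qquad\G_\pm(y)=\sup\Big\{\pm\int_Eh:\ E\subset(0,\ell),\ \mathrm{Leb}(E)=y\Big\}.
\]
If $\ell<\infty$, then $\G_\pm$ is the primitive of the decreasing rearrangement of $\pm h$. If $\ell=\infty$, it is the primitive of the decreasing rearrangement of $h^\pm$, since by \eqref{kernel1} each set $\{|h|>\e\}$ has finite measure. Therefore $\theta\in\Theta_\ell$ and $|\theta|\le1$. For $y$ in the grid, $E$ may be restricted to finite unions of grid intervals, so $\theta$ is predictable.

For every test we have the Hardy--Littlewood identity
\begin{equation}\label{HL}
g_\theta(z,u)=\sup\Big\{qz'+\int_0^\ell hu'\,\td y:\ (z',u')\text{ a test similar to }(z,u)\Big\}.
\end{equation}
Indeed, ``$\ge$'' follows by integrating over the level sets of $u'$. For ``$\le$'' with $\ell<\infty$, arrange the values of $u$ in the same order as those of $h$. With $\ell=\infty$, place the largest positive values in this order on $\{h>\e\}$, the most negative values on $\{h<-\e\}$, and the remainder on $\{|h|\le\e\}$. This loses at most $2\e\int|u|$. In both cases, finish by approximating the level sets by disjoint finite unions of grid intervals of the same lengths.

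By \eqref{kernel2}, \eqref{HL} and the constancy of $\gamma$ on similarity classes, every control and every test satisfy
\[
qz+\int_0^\ell hu\,\td y-\dot c\ \le\ g_\theta(z,u)-\dot c\ \le\ \gamma(z,u).
\]
Take one basis with a noise. Choose controls $(N_n,c_n)$, $n\ge0$, starting with $(0,0)$, along which $\pi(M(z,u))$ is attained for all tests. Their triples satisfy $\sup_n(g_{\theta^n}(z,u)-\dot c_n)=\gamma(z,u)$ for all tests, a.e. By Fubini's theorem there is one $\omega$ for which this holds at $\td A^S$-almost every $t$. Put $\theta^n_t=\theta^n_t(\omega)$ and $\alpha^n_t=\dot c_{n,t}(\omega)$, and set both to zero at the exceptional times. Doing so on each region defines a bounded Kusuoka driver $g$ with $g=\gamma$ on tests.

\medskip
\emph{Step 5: random integrands.} Take any basis with a noise. Let $z$ and $u$ be predictable, with $u$ a step function of the form \eqref{ustep}. Let $(z',u')$ be a test. Since $|q|\le3$ and $h\ge-1$ for all controls, \eqref{kernel2} gives
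\begin{align*}
\pi(M(z,u))&\ge g(z',u')-3|z-z'|-\textstyle\int|u-u'|\,\td y\qquad\text{on }\{u\ge u'\},\\
\pi(M(z,u))&\le g(z',u')+3|z-z'|+\textstyle\int|u-u'|\,\td y\qquad\text{on }\{u\le u'\},
\end{align*}
where the order between step functions is meant almost everywhere in $y$. Outside one null set, these bounds hold for all tests at once. Fix $(\omega,t)$ outside that set and discard the steps of $u$ of length zero. Moving each break point to a nearby grid point, on the appropriate side, produces tests that approach $u$ from below and from above. Lemma~\ref{lem:tests}(i) gives $\pi(M(z,u))=g(z,u)$.

\medskip
\emph{Step 6: embedding.} Let $M$ be elementary on $S$, on an arbitrary basis. We represent it by a noise on an extension, following the classical construction in \cite[Chapter XIV]{Ja}. First take the product with a basis that carries a noise $(W',\mu')$. Then adjoin independent uniform variables $\zeta_j$ on $(0,1)$. Reveal $\zeta_j$ at the $j$th jump time $\tau_j$ of $\sum_iC^i$, or at $T$ if there is no such jump. This is an extension, because even revealing all $\zeta_j$ at time $0$ would not affect conditional expectations of the old variables.

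Let $\mu$ have a point at $(\tau_j,\Lambda^{i-1}_{\tau_j}+\zeta_j\lambda^i_{\tau_j})$ if $C^i$ jumps at $\tau_j$. The value at $\tau_j$ of a predictable function does not involve $\zeta_j$. Integrating out $\zeta_j$ therefore shows that these points have compensator $\1_{\{y\le\Lambda^d\}}\mathsf m$. If $\ell<\infty$, put $W=0$. If $\ell=\infty$, add to $\mu$ the points $(t,y)$ of $\mu'$ with $y>\Lambda^d_t$, which a.s.\ avoid the times $\tau_j$, and put
\[
W=\1_{\{\sigma>0\}}\sigma^{-1}\cdot M^c+\1_{\{\sigma=0\}}\cdot W'.
\]
In both cases $(W,\mu)$ is a noise and $M=M(\sigma,u)$, with $u$ as in \eqref{ustep}. Steps 1 and 5 give $\pi(M)=g(\sigma^M,K^M)$. Lemma~\ref{lem:round} completes the proof.
\end{proof}

\section{Representation theorems}\label{sec:rep}

The first theorem requires nothing beyond the axioms.

\begin{Thm}\label{thm:main}
Let $A$ be a clock.
\begin{itemize}
\item[\bf(i)] For every Kusuoka driver $g$, the smallest supersolution $\rho^g(X)$ exists on every basis for every $X\in L^\infty$, and $\rho^g$ is an invariant risk measure.
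\item[\bf(ii)] For every invariant risk measure $\rho$ there is a Kusuoka driver $g$ such that $\rho=\rho^g$ on all bases that run on $A$.
\end{itemize}
\end{Thm}

In the second theorem no clock is given in advance, and the filtration is arbitrary.

\begin{Thm}\label{thm:clock}
For an invariant risk measure $\rho$ the following are equivalent:
\begin{itemize}
\item[\bf(a)] $\rho$ is non-degenerate;
\item[\bf(b)] there are a clock $A$ and a bounded Kusuoka driver $g$ such that $\rho=\rho^g$ on every basis.
\end{itemize}
In this case $\rho(X)$ is the unique bounded solution of \eqref{bsde}, and, given $A$, the function $g_t$ is unique for $\td A$-almost every $t$.
\end{Thm}

\begin{Rem}\label{rem:main}
{\bf(i)} If all $\alpha^n$ vanish, then $\rho^g$ is coherent. Conversely, if $\rho$ is coherent, we may take $\alpha^n=0$ in both theorems. Indeed, $\rho(X)=\rho(\lambda X)/\lambda$ is a supersolution for the driver $\sup_n(g_{\theta^n}-\alpha^n/\lambda)$, for every $\lambda>0$. It is thus a supersolution for $\sup_ng_{\theta^n}$, and it is the smallest one because this driver dominates $g$.

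\noindent{\bf(ii)} On a discrete filtration, Remark~\ref{rem:drivers}(i) turns Theorem~\ref{thm:main}(ii) into a nested Kusuoka representation as in \cite{BPS}. On a Brownian filtration it says that the driver is a deterministic function of time and of the length of the martingale integrand. On a Poisson filtration it says that the driver is a penalised supremum of time-dependent drivers of DSR form.

\noindent{\bf(iii)} The restriction on the basis in Theorem~\ref{thm:main}(ii) cannot be dropped. The entropic risk measure $\log\E[\mathrm e^X|\F_t]$ is invariant, and it charges a premium for a coin toss revealed at any fixed date. By contrast, $\rho^g$ charges none at dates outside the countable set $J$.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the clocks $A^k$ of \eqref{Ak}, and express all drivers relative to $A$ by Remark~\ref{rem:drivers}(ii).

(i) Obtain $g^k$ from $g$ by replacing $(\theta^n_t,\alpha^n_t)$ with zero whenever $|\theta^n_t|>f^k_t$. Then $g^k\uparrow g$, and $g^k$ is bounded relative to $A^k$. By Proposition~\ref{prop:bounded}, the $\rho^{g^k}$ are invariant risk measures, and they increase with $k$ by minimality. Their limit $\rho$ is an invariant risk measure. The process $\rho(X)$ is c\`adl\`ag, being an increasing limit of c\`adl\`ag supermartingales \cite[VI.18]{DM}.

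By \eqref{super}, being a supersolution for $g^k$ amounts to a family of supermartingale properties. These hold for $\rho^{g^j}(X)$ when $j\ge k$, and so they hold for $\rho(X)$. Thus $\rho(X)$ is a supersolution for every $g^k$, and hence for $g$. Any supersolution for $g$ dominates every $\rho^{g^k}(X)$, and so it dominates $\rho(X)$.

(ii) By Lemma~\ref{lem:dual}, Proposition~\ref{prop:core} applies to the risk measure generated by $\A^\rho_{A^k}$. It gives a driver $g^k$ whose parameters have size at most $f^k<\ell$. Then $g=\sup_kg^k$ is a Kusuoka driver. By \eqref{super}, a bounded c\`adl\`ag supermartingale $Y$ with $Y_T\ge X$ is a supersolution for $g$ if and only if it satisfies \eqref{drift} for all controls in $\bigcup_k\A^\rho_{A^k}$. In view of Lemmas~\ref{lem:value} and~\ref{lem:dual}, it remains to show that such a $Y$ satisfies \eqref{drift} for every $(N,c)\in\A^\rho$ when the basis runs on $A$.

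Let $H$ be a predictable null set. Then $\1_H\cdot N=0$. This holds for bounded martingales by assumption. It extends to $N$ because bounded martingales are dense in $\mathcal H^1$ and $N$ is locally in $\mathcal H^1$. So $\hel^N$ and $\la N,M\ra$ are absolutely continuous with respect to $A$. Moreover $\dot\hel^N<\ell$ a.e., since for $t\in J$
\[
\Delta\hel^N_t=1-\E\big[\sqrt{1+\Delta N_t}\,\big|\F_{t-}\big]<1 .
\]
The sets $H_k=\{\dot\hel^N\le f^k\}$ therefore increase to a set of full measure. Stop the pair $\1_{H_k}\cdot(N,c)$ along a localising sequence for $\mathcal E(\1_{H_k}\cdot N)$. The stopped pairs belong to $\A^\rho_{A^k}$. Hence \eqref{drift} holds on every $H_k$. It also holds off their union, where $\td\la N,M\ra=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
Proposition~\ref{prop:bounded} shows that (b) implies (a) and that $\rho(X)$ is then the unique solution. By Proposition~\ref{prop:ver} and stopping, $\rho$ determines the premium rates of the test martingales. So $g$ is unique by Lemma~\ref{lem:tests}.

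Assume (a). We construct a clock $A$ such that $\A^\rho$ has clock $A$ on every basis. Then (b) follows from Lemma~\ref{lem:dual} and Propositions~\ref{prop:core}, \ref{prop:ver} and~\ref{prop:bounded}.

As $\lambda\to\infty$, the invariant risk measures $\rho(\lambda\,\cdot)/\lambda$ increase to a coherent invariant risk measure $\bar\rho$. Define the lower price $\underline\rho{}_t(X)=-\bar\rho_t(-X)$. It is monotone, local and time-consistent, and it commutes with extensions by Lemma~\ref{lem:cond}. By locality and uniform approximation, $\underline\rho{}_t(\xi X)=\xi\,\underline\rho{}_t(X)$ for non-negative $\xi\in L^\infty_t$. For $s\le t$ let
\[
b(s,t)=\inf\ \essinf\ \underline\rho{}_s(X)\,\E[1/X|\F_s]\ \in[0,1].
\]
Here the essential infimum is over $\omega$, and the outer infimum is over all bases and all strongly positive $X\in L^\infty_t$. Thus $b(s,t)$ is the best constant in a comparison of lower prices with harmonic means. It decreases in $t$.

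For each $\e>0$ there are a basis and a strongly positive $X\in L^\infty_t$ with
\begin{equation}\label{extremal}
\E[1/X|\F_s]=1\qquad\text{and}\qquad\underline\rho{}_s(X)\le b(s,t)+\e\quad\text{almost surely}.
\end{equation}
Indeed, by homogeneity we can achieve the equality a.s.\ and the inequality on a non-null event $G\in\F_s$. Take countably many independent copies of this basis, and use the first copy of $X$ whose event $G$ occurs. Locality and Lemma~\ref{lem:cond} give \eqref{extremal}.

Take $X$ as in \eqref{extremal} for the pair $(0,T)$. Markov's inequality gives $\P(X<p)\le p$. By \eqref{nondeg},
\[
b(0,T)+\e\ge\E[\underline\rho{}_0(X)]\ge p\big(1-\bar\rho_*(\1_{\{X<p\}})\big)\ge p^2 .
\]
Next take $X_1$ and $X_2$ as in \eqref{extremal} for $(0,s)$ and $(s,t)$, on the product of their bases. Then $\E[1/(X_1X_2)|\F_0]=1$ and
\[
\underline\rho{}_0(X_1X_2)=\underline\rho{}_0\big(X_1\,\underline\rho{}_s(X_2)\big)\le(b(0,s)+\e)(b(s,t)+\e).
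\]
We have shown that
\[
p^2\le b(0,t)\le b(0,s)\,b(s,t).
\]

Now let $(N,c)\in\A^\rho$, on any basis. From $\rho_s(-\lambda X)\ge-\lambda\E^N[X|\F_s]-\|c_T\|_\infty$ we get $\E^N[X|\F_s]\ge\underline\rho{}_s(X)$. By \eqref{harm},
\[
\E\big[\sqrt{Z_t/Z_s}\,\big|\F_s\big]^2\ge b(s,t)\ge b(0,t)/b(0,s).
\]
So $\sqrt{Z_t/b(0,t)}$ is a submartingale, and so is its right-limit process. Put
\[
\beta_t=\sqrt{b(0,t+)/b(0,0+)},\qquad\td A=-\td\beta/\beta_-,
\]
with $b(0,T+)=b(0,T)$. As $\beta_T\ge p$, the function $A$ is a clock, and $\beta=\mathcal E(-A)$. It depends neither on the basis nor on the control. Lemma~\ref{lem:hel} gives $\td\hel^N\le\td A$.
\end{proof}

\section{Dynamic spectral risk measures}\label{sec:dsr}

We now add two axioms. Comonotonic additivity is imposed only on positions that move together throughout their life, and not merely at maturity. Let $C^3_b$ be the space of bounded functions with three bounded continuous derivatives.

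\begin{Def}
An invariant risk measure is \emph{comonotone} if
\[
\rho_*\big(f_1(L_T)+f_2(L_T)\big)=\rho_*(f_1(L_T))+\rho_*(f_2(L_T))
\]
for every additive $L\in\M$ and all increasing $f_1,f_2\in C^3_b$. It is \emph{stationary} if, for every $r\in(0,T)$ and every basis with $\F_0$ trivial and $\F_{T-r}=\F_T$, the initial value $\rho_*$ is unchanged when the filtration is delayed to $(\F_{(t-r)^+})_{t\in[0,T]}$.
\end{Def}

\begin{Thm}\label{thm:dsr}
Let $\rho$ be a non-degenerate invariant risk measure.
\begin{itemize}
\item[\bf(i)] $\rho$ is coherent and comonotone if and only if the driver in Theorem~\ref{thm:clock} is a single spectral driver, $g_t=g_{\theta_t}$ with $|\theta_t|\le1$, for $\td A$-almost every $t$.
\item[\bf(ii)] $\rho$ is stationary if and only if one can take $A$ proportional to $t$ and $g$ independent of $t$.
\item[\bf(iii)] $\rho$ is coherent, comonotone and stationary if and only if there is $(\kappa,\G_+,\G_-)\in\Theta_\infty$ such that, on every basis, $Y=\rho(X)$ solves
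\[
Y_t=X+\int_t^T\Big(\kappa\,\sigma^M_s+\int_0^\infty\big[\G_+(K^M_s(x,\infty))+\G_-(K^M_s(-\infty,-x))\big]\td x\Big)\td s-(M_T-M_t).
\]
Every triple in $\Theta_\infty$ occurs.
\end{itemize}
\end{Thm}

\begin{Rem}
On the filtration of a Poisson random measure with L\'evy measure $\nu$, we have $\sigma^M=0$, and $K^M_s$ is the image of $\nu$ under the integrand of $M$. The equation in (iii) is then the one that defines a DSR in \cite{MPS}. The distortions admitted there satisfy $\int_0^\infty\G(y)y^{-3/2}\td y<\infty$. This implies $\G(y)\le\text{const}\cdot\sqrt y$, and then $\G'\in L^2$ because $\G'(y)\le\G(y)/y$. So they have finite size, and every DSR is covered by (iii). On a Brownian filtration the equation is the $\kappa$-ignorance model of \cite{CE}, for which comonotonic additivity was studied in \cite{CKW}.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:dsr}]
\emph{Necessity in (i).} By Remark~\ref{rem:main}(i), $g=\sup_ng_{\theta^n}$. By homogeneity, $\rho_*$ is the supremum of the expectations $\E^N$ over the controls of Proposition~\ref{prop:bounded}. Fix a region $S$, a noise and a test $(z,u)$. For $f\in C^3_b$ with $f(0)=0$ put
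\[
\psi_t(f)=g_t(f'(0)z,f\circ u).
\]
We claim that $\psi(f_1+f_2)=\psi(f_1)+\psi(f_2)$ holds $\td A^S$-a.e.\ when $f_1$ and $f_2$ are increasing.

If $S=\{t\}$, let $(t,y)$ be the point of $\mu$. Then $\rho_*(f(u(y)))=\E[f(u(y))]+\psi_t(f)\Delta A_t$. As $u(y)$ differs from $M(z,u)_T$ by a constant, the claim follows.

If $\ell=\infty$, let $L=\1_{(s,t]}\cdot M(z,u)$ and $\delta=A^S_t-A^S_s$. Below, $C$ denotes constants that do not depend on $s$ and $t$. It\^o's formula gives $f(L)=M^f+\int\1_{(s,t]}\,\mathcal Gf(L_-)\,\td A^S$, where
\[
\mathcal Gf(x)=\tfrac12z^2f''(x)+\int_0^\infty\big(f(x+u)-f(x)-f'(x)u\big)\td y
\]
is bounded and Lipschitz, and $M^f=\1_{(s,t]}\cdot M\big(f'(L_-)z,\,f(L_-+u)-f(L_-)\big)$. By \eqref{lip}, $\pi(M^f)$ is bounded, and $|\pi(M^f)-\psi(f)|\le C(|L_-|\wedge1)$ on $S\cap(s,t]$. The process $Y=M^f-\int\pi(M^f)\td A$ is bounded, so $\rho_*(Y_T)=0$ by Proposition~\ref{prop:ver}. Moreover,
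\[
\Big|f(L_T)-Y_T-\int_s^t\big(\mathcal Gf(0)+\psi_r(f)\big)\td A^S_r\Big|\le C\int_s^t(|L_r|\wedge1)\,\td A^S_r .
\]
In particular $\rho_*(f(L_T))\le C\delta$. Apply this to $f(x)=x^2/(1+x^2)$, with $r\in(s,t]$ in place of $t$. It yields $\E^N[|L_r|\wedge1]\le C\sqrt\delta$ for all controls. Therefore, for general $f$,
\[
\rho_*(f(L_T))=\int_s^t\big(\mathcal Gf(0)+\psi_r(f)\big)\td A^S_r+O(\delta^{3/2}).
\]
Since $\rho$ is comonotone and $\mathcal G$ is linear, the integral of $\psi(f_1)+\psi(f_2)-\psi(f_1+f_2)$ over every interval is $O(\delta^{3/2})$. As $A^S$ is continuous, subdividing proves the claim.

Let $\bar\theta_t=(\sup_n\kappa^n_t,\sup_n\G^n_{+,t},\sup_n\G^n_{-,t})$. Take grid points $y_1>\dots>y_d$ in $(0,\ell)$. Take $z=1$ and an integer-valued $u$ for which $\{u\ge j\}$ has length $y_j$ for each $j$; if $\ell=\infty$, require the same of $\{u\le-j\}$. Take smooth increasing functions that are flat near $0$ and agree on the integers with $\1_{\{x\ge j\}}$ and with $-\1_{\{x\le-j\}}$. Add to this family the function $\e\tanh(x/\e)$, with $\e>0$ rational.

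On these functions $g_\theta(f'(0),f\circ u)$ takes the values $\G_+(y_j)$, the values $\G_-(y_j)$ if $\ell=\infty$, and a value in $[\kappa,\kappa+C\e]$, where $C$ depends only on $y_1$. By Remark~\ref{rem:drivers}(iii) and the claim, the supremum over $n$ of the sum of these values equals the sum of their suprema. So one index $n$ comes within $\e$ of all the suprema at once.

Only countably many choices are involved. Hence, for almost every $t$, some sequence of the $\theta^n_t$ converges to $\bar\theta_t$ at all grid points, and then everywhere by Lemma~\ref{lem:tests}(i). The size is lower semicontinuous under pointwise convergence. Thus $\bar\theta_t\in\Theta_{\ell_t}$ and $|\bar\theta_t|\le1$. Clearly $g_t\le g_{\bar\theta_t}$, and Fatou's lemma gives the reverse inequality.

\medskip
\emph{Sufficiency in (i).} Coherence is clear. Let $L$ be additive, let $f\in C^3_b$ be increasing, and work on the canonical basis of $L$. The quantity $v(t,x)=\rho_t(f(x+L_T-L_t))$ is deterministic, by Lemma~\ref{lem:cond} for the canonical basis of $\1_{(t,T]}\cdot L$. It is increasing in $x$ and Lipschitz in $x$ uniformly in $t$. Locality and uniform approximation give $\rho_t(f(x+L_T))=v(t,x+L_t)$. These processes have c\`adl\`ag versions for all rational $x$, so $v(\cdot,x)$ has one-sided limits along rational times for every $x$. Thus $Y=\rho(f(L_T))=Y_0+M-V$ satisfies $Y_t=v(t+,L_t)$ and $Y_{t-}=v(t-,L_{t-})$, where $v(T+,\cdot)=f$.

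It follows that $\Delta M_t$ differs by a predictable term from $F_t(\Delta L_t)$, where
\[
F_t(x)=v(t+,L_{t-}+x)-v(t+,L_{t-}).
\]
So the purely discontinuous part of $M$ is the compensated sum of the $F(\Delta L)$. Each $F_t$ is increasing and Lipschitz, with $F_t(0)=0$. By the representation property of processes with independent increments \cite[Theorem III.4.34]{JS}, $M^c=z\cdot L^c$ for some predictable $z$.

We may take $z\ge0$. Indeed, the centred variable $L^c_t-L^c_s$ is independent of $\F_s$ and of the increment of $L-L^c$, jointly. Monotonicity of $v$ then gives $\E[(Y_t-Y_s)(L^c_t-L^c_s)|\F_s]\ge0$. Sum this over fine partitions. The contribution of $V$ vanishes in $L^1$, because $V_T\in L^2$ and $L^c$ is continuous. So $\la M,L^c\ra$ is a submartingale, and hence increasing.

Now apply this to $f_1$ and $f_2$. By Remark~\ref{rem:drivers}(i) and (iii), the sum of the two solutions is a solution. Uniqueness shows that $\rho$ is comonotone.

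\medskip
\emph{Proof of (ii).} Sufficiency follows by delaying the solution of \eqref{bsde}. Suppose that $\rho$ is stationary. By \eqref{recon}, delaying the filtration delays the whole risk process. As in Step 1 of Proposition~\ref{prop:core}, delaying a martingale $M$ therefore delays the measure $\Pi(M)=\pi(M)\td A$. This applies to additive martingales that are constant after $T-r$, on their canonical bases.

Let $O$ be a Borel set of Lebesgue measure zero that carries the singular part of $A$. By Fubini's theorem, $O-r$ is $A$-null for almost every $r$. Let $M$ be a test martingale on some region, and let $\delta>0$. For such an $r<\delta$, the martingale $\1_{O\cap(\delta,T]}\cdot M$ is in law the delay of an additive martingale whose bracket is carried by $O-r$. So its premium vanishes. By Lemma~\ref{lem:tests}, $g_t=0$ for $\td A$-almost every $t\in O$.

Off $O$ we have $\td A=f\,\td t$. By Remark~\ref{rem:drivers}(ii), $\Pi(M)=\tilde g_t(\sigma^M_t,K^M_t)\,\td t$ for all $M\in\M$, where the characteristics now refer to calendar time. The parameters of $\tilde g_t$ have size at most $f(t)$, and $\tilde g_t=0$ where $f(t)=0$. A test martingale $L$ for calendar time is a L\'evy process, so $\Pi(L)(s,t]$ depends only on $t-s$. Hence $\tilde g_t(z,u)$ is a.e.\ constant for every test. By Lemma~\ref{lem:tests} there is $t_0$ with $\tilde g_t=\tilde g_{t_0}$ for almost every $t$. This driver is bounded relative to the clock $(1+f(t_0))\,t$.

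\medskip
\emph{Proof of (iii).} Apply the proof of (ii) to the driver given by (i). Then $\tilde g_{t_0}$ is a single spectral driver. Conversely, each $\theta\in\Theta_\infty$ gives a bounded driver relative to the clock $(1+|\theta|)\,t$. Proposition~\ref{prop:bounded} and parts (i) and (ii) then apply.
\end{proof}

We close with what the axioms imply for scheduled announcements and for markets without jumps.

\begin{Cor}\label{cor}
Let $\rho$ be a non-degenerate invariant risk measure.
\begin{itemize}
\item[\bf(i)] There is a countable set $J$ such that $\rho_t=\E[\,\cdot\,|\F_t]$ on every basis whose filtration changes only at finitely many fixed dates outside $J$.
\item[\bf(ii)] If $\rho$ is stationary, then $\rho_t=\E[\,\cdot\,|\F_t]$ on every basis on which the brackets of all bounded martingales are singular with respect to Lebesgue measure. This includes every discrete filtration.
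\item[\bf(iii)] If $\rho$ is coherent, there are a clock $A$ and a bounded deterministic function $\kappa$ such that $\rho(X)$ solves $\td Y=-\kappa\,\sigma^M\td A+\td M$ on every basis whose martingales are all continuous.
\end{itemize}
\end{Cor}

\begin{proof}
Use the clock of Theorem~\ref{thm:clock} in (i), and that of Theorem~\ref{thm:dsr}(ii) in (ii). The martingale $\E[X|\F_t]$ then has trivial local characteristics, so it solves \eqref{bsde}. In (iii), take $\kappa=\sup_n\kappa^n$ and use Remark~\ref{rem:main}(i).
\end{proof}

Part (ii) shows that the change of risk measure with the mesh, in limit theorems such as that of \cite{MPS}, cannot be avoided. A single stationary, non-degenerate invariant risk measure may charge a premium in a L\'evy model, but it values every approximating random walk by its expectation.

\end{document}
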